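\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\bH{{\mathbb H}}
\newcommand\Id{{\mathbf 1}}
\newcommand\Lip{\mathrm{Lip}}

\begin{document}
\title{Linear response for Sinai billiards with small holes by inclusion--exclusion}
\author{Claude}
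\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Canestrari's theorem that the conditionally invariant measure of a Sinai billiard with a boundary hole of size \(t\) is differentiable at \(t=0\). The proof combines one inclusion--exclusion inequality with the growth lemma and the equidistribution theorem for the billiard without a hole.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a hole is opened in a chaotic system, almost every orbit eventually escapes, and the natural stationary state is the limiting distribution of the orbits that have not yet done so. The study of these conditionally invariant measures goes back to Pianigiani and Yorke \cite{PY79}. For Sinai billiards with small holes they were constructed by Demers, Wright and Young \cite{DWY10} with Young towers, and by Demers \cite{Dem14} with transfer operators. These works also show that the measures converge to the invariant measure \(\mu_0\) of the closed billiard as the hole shrinks. For first order expansions of a related quantity, the escape rate, see \cite{KL09}.

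Canestrari \cite{Can26} recently proved linear response for a hole of size \(t\) on the boundary of the table: the conditionally invariant measure \(\mu_t\) is differentiable at \(t=0\), and the derivative is an explicit series. His proof, the only one we know of, rests on exponential loss of memory for standard families under the \emph{conditioned} dynamics \cite[Theorem 4.7]{Can26}. Most of his paper is devoted to that result, which requires a new coupling construction in the presence of the hole.

We show that linear response needs no mixing theorem for the open system. To compute a derivative it is enough to lose memory up to an error \(o(t)\), and the closed billiard does this in a time \(L\) of order \(\ln(1/t)\). Follow an ensemble for three periods of length \(L\), and then observe it. Whatever the hole does in the first period is forgotten by the end of the second. In the last two periods the ensemble is equidistributed, so two visits to the hole have probability \(O(L^2t^2)\) and can be neglected. A single visit in the second period is forgotten during the third. What remains is a single visit in the third period, and this produces the response formula. The initial ensemble only has to consist of unstable curves that are not extremely short. This weak property is reproduced after the three periods, so the estimate holds at arbitrarily large times.

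We quote two theorems on the closed billiard, the growth lemma and equidistribution, from \cite{Che06,CM06}. No result of \cite{Can26} is used, and the existence of \(\mu_t\) is needed only to give meaning to the statement. We obtain in addition an error bound \(O(t^2\ln^2 t)\), but we do not recover \cite[Theorem 4.7]{Can26}.

Several ingredients have antecedents. The observation that the image of a vertical line is a standard family is \cite[Lemma 5.1]{Can26}; we prove it differently, by slicing the density into level sets. Our Proposition \ref{prop:invariance} is a weak substitute for \cite[Proposition 4.4]{Can26}, and the linear count of the cuts made by the hole is the idea behind \cite[Lemma 8.4]{Dem14}. Separating blocks of time by gaps and discarding double visits is a classical method for hitting times and escape rates, see \cite{GS97,Col01,HY20}. Our contribution is to apply it to the conditioned measure itself, on a window of logarithmic length, where it replaces the coupling.

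In Section \ref{sec:setting} we state the results, and in Section \ref{sec:basic} we recall some billiard geometry. Section \ref{sec:families} contains the two quoted theorems and the statements of two results on the conditioned evolution. From these we deduce linear response in Section \ref{sec:response}. They are proved in Section \ref{sec:inclusion}, which does not depend on Section \ref{sec:response}.

The letter \(C\) and the symbol \(O(\cdot)\) stand for constants that depend only on the table, and in particular not on \(t\). We write \(|\cdot|\) for length and \(\|\phi\|_{\Lip}\) for the sum of the supremum norm and the Lipschitz constant of \(\phi\).

\section{Setting and results}\label{sec:setting}

Let \(\cD\subset\mathbb T^2\) be a finite union of disjoint closed convex scatterers, whose boundaries are \(\mathcal C^3\) curves of positive curvature, and assume that the horizon is bounded. The billiard map \(\cF\) acts on \(\cM=\partial\cD\times[-\pi/2,\pi/2]\). Here \(r\in\partial\cD\) is arc length and \(\vf\) is the angle between the outgoing velocity and the normal. The map preserves the probability measure
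\[
\mu_0=\frac1{|\partial\cD|}\int_{\partial\cD}\sigma_r\,dr,
\qquad\text{where}\qquad
\sigma_r(\phi)=\frac12\int_{-\pi/2}^{\pi/2}\phi(r,\vf)\cos\vf\,d\vf .
\]

Fix \(r_*\in\partial\cD\). For small \(t>0\), let \(J_t\) be the arc of length \(t|\partial\cD|\) centered at \(r_*\). The hole is \(\cH_t=J_t\times[-\pi/2,\pi/2]\), so that
\begin{equation}\label{eq:hole}
\Id_{\cH_t}\mu_0=\frac{t}{|J_t|}\int_{J_t}\sigma_r\,dr,\qquad \mu_0(\cH_t)=t.
\end{equation}
The set of points surviving up to time \(n\), and the conditioned evolution of a measure \(\nu\), are
\[
\cM_t^n=\bigcap_{k=0}^n\cF^{-k}(\cM\setminus\cH_t),
\qquad
(\cL_t^n\nu)(\phi)=\frac{\nu(\Id_{\cM_t^n}\,\phi\circ\cF^n)}{\nu(\cM_t^n)} .
\]
Since \(\cM_t^{m+n}=\cM_t^m\cap\cF^{-m}\cM_t^n\), we have \(\cL_t^{m+n}=\cL_t^n\cL_t^m\). As in \cite{Can26}, \(\mu_t\) denotes the weak limit
\begin{equation}\label{eq:mut}
\mu_t=\lim_{n\to\infty}\cL_t^n\mu_0,
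\end{equation}
which exists for small \(t\) by \cite[Theorem 2]{DWY10} or \cite[Theorem 8.1]{Dem14}. Finally, set
\begin{equation}\label{eq:series}
\cR_\phi(r)=\sum_{k=0}^\infty\bigl[\mu_0(\phi)-\sigma_r(\phi\circ\cF^k)\bigr].
\end{equation}
The following is \cite[Theorem 2.1]{Can26}, stated there for \(\phi\in\mathcal C^1(\cM)\).

\begin{theorem}\label{thm:main}
Let \(\phi:\cM\to\mathbb R\) be Lipschitz. Then \(t\mapsto\mu_t(\phi)\) is differentiable at \(t=0\), with
\[
\lim_{t\to0}\frac{\mu_t(\phi)-\mu_0(\phi)}t
=\sum_{k=0}^\infty\biggl[\mu_0(\phi)-\frac12\int_{-\pi/2}^{\pi/2}\phi\circ\cF^k(r_*,\vf)\cos\vf\,d\vf\biggr].
\]
\end{theorem}

We prove a quantitative version, which does not involve the limit \eqref{eq:mut}.

\begin{theorem}\label{thm:quant}
There exist \(C,t_0>0\) such that the following holds for every Lipschitz \(\phi\). The series \eqref{eq:series} converges uniformly to a continuous function of \(r\), and for all \(t\in(0,t_0]\) and \(n\ge C\ln(1/t)\),
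\[
\biggl|(\cL_t^n\mu_0)(\phi)-\mu_0(\phi)-\frac t{|J_t|}\int_{J_t}\cR_\phi(r)\,dr\biggr|\le C\|\phi\|_{\Lip}\,t^2\ln^2t .
\]
\end{theorem}

Theorem \ref{thm:main} follows by letting \(n\to\infty\) and dividing by \(t\), since the average of the continuous function \(\cR_\phi\) over \(J_t\) tends to \(\cR_\phi(r_*)\).

\section{Basic properties of the billiard map}\label{sec:basic}

The facts recalled here are in \cite[Chapters 2, 4 and 5]{CM06}. The curvature \(\kappa\) of \(\partial\cD\) and the free path \(\tau\) are bounded above and below by positive constants, and \(\kappa\) is \(\mathcal C^1\). Write \((r_1,\vf_1)=\cF(r,\vf)\) and \(\kappa_1=\kappa(r_1)\). The map is smooth away from grazing collisions, and by \cite[(2.26)]{CM06},
\begin{equation}\label{eq:differential}
\frac{\partial r_1}{\partial\vf}=-\frac{\tau}{\cos\vf_1},\qquad
\frac{\partial\vf_1}{\partial\vf}=-\frac{\tau\kappa_1+\cos\vf_1}{\cos\vf_1}.
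\end{equation}

A \(\mathcal C^2\) curve in \(\cM\) is \emph{unstable} if along it \(\kappa\le d\vf/dr\le\kappa+\cos\vf/\tau_{-1}\), where \(\tau_{-1}\) is the preceding free path. It is \emph{homogeneous} if it lies in one of the strips
\[
\bH_0=\{|\vf|<\pi/2-k_0^{-2}\},\qquad
\bH_{\pm k}=\{(k+1)^{-2}<\pi/2\mp\vf<k^{-2}\},\quad k\ge k_0,
\]
where \(k_0\) is a large constant. As usual, we work with a class \(\cW\) of homogeneous unstable curves of uniformly bounded curvature, which is closed under taking subcurves and under taking the smooth homogeneous pieces of images by \(\cF\). The class can be chosen to contain all homogeneous unstable curves with curvature below any prescribed value, because curvature stays bounded under iteration \cite[Section 4.6]{CM06}. We prescribe the bound found in the proof of Lemma \ref{lem:vertical}, which depends only on the table.

The slope of an unstable curve lies between two positive constants, and \(\vf\) ranges over an interval of length \(\pi\). So the curve has bounded length, and it winds monotonically around its scatterer a bounded number of times. This gives the only geometric property of the hole that we need in Section \ref{sec:inclusion}.

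\begin{lemma}\label{lem:crossing}
For every arc \(J\subset\partial\cD\), an unstable curve meets the vertical strip \(J\times[-\pi/2,\pi/2]\) in at most \(C\) subcurves, of total length at most \(C|J|\). \qed
\end{lemma}

\section{Standard families}\label{sec:families}

We use the definitions of \cite[Section 7.4]{CM06}. A \emph{standard pair} is a curve \(W\in\cW\) with a probability measure whose density \(\rho\) with respect to arc length satisfies
\[
|\ln\rho(x)-\ln\rho(y)|\le C_0\,\vartheta^{s(x,y)}.
\]
Here \(C_0>0\) and \(\vartheta\in(0,1)\) are fixed and \(s\ge0\) is the future separation time. Only three consequences of this condition matter below: constant densities are allowed, the normalized restriction to a subcurve is again a standard pair, and \(\rho\le C/|W|\).

A \emph{standard family} is a measurable, possibly uncountable, collection of standard pairs \((W_\alpha,\nu_\alpha)\), together with a finite measure \(\lambda\) on the index set. We use the same letter for the family and for the measure it represents, and we write
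\[
\nu=\int\nu_\alpha\,d\lambda(\alpha),\qquad \cZ(\nu)=\int\frac{d\lambda(\alpha)}{|W_\alpha|}.
\]
We do not require \(\nu(\cM)=1\). Since curves have bounded length, \(\nu(\cM)\le C\cZ(\nu)\). Lemma \ref{lem:crossing} and the bound \(\rho\le C/|W|\) give, for every arc \(J\),
\begin{equation}\label{eq:strip}
\nu\bigl(J\times[-\pi/2,\pi/2]\bigr)\le C\cZ(\nu)\,|J|.
\end{equation}

The image \(\cF^n_*\nu\) is again a standard family. Up to a null set, each \(W_\alpha\) is cut into countably many subcurves \(V\) near which \(\cF^n\) is smooth and such that \(\cF^jV\in\cW\) for \(0\le j\le n\). The curves of \(\cF^n_*\nu\) are the \(\cF^nV\). We can now state the two results that we quote. Neither involves a hole.

\begin{theorem}[\cite{Che06,CM06}]\label{thm:closed}
There exists \(\theta\in(0,1)\) such that the following hold.

\emph{(a) Growth.} For every standard family \(\nu\) and every \(n\ge0\),
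\begin{equation}\label{eq:growth}
\cZ(\cF^n_*\nu)\le C\bigl(\theta^n\cZ(\nu)+\nu(\cM)\bigr).
\end{equation}

\emph{(b) Equidistribution.} For every \(B>0\) there exists \(C_B>0\) with the following property. Let \(\nu\) be a standard family with \(\nu(\cM)=1\) and \(\cZ(\nu)\le B\). Let \(f,g:\cM\to[-1,1]\) have Lipschitz constants at most \(K\), where \(K\ge1\). Then, for all \(n,k\ge0\),
\begin{equation}\label{eq:equi}
\bigl|\nu(f\circ\cF^n\cdot g\circ\cF^{n+k})-\mu_0(f\cdot g\circ\cF^k)\bigr|\le C_BK\theta^n .
\end{equation}
\end{theorem}

Part (a) is the growth lemma in the form of \cite[Proposition 7.17]{CM06}, where the boundary of a family is measured by a quantity comparable to \(\cZ\). Part (b) is equidistribution for products of observables, \cite[Theorem 4.2]{Che06} or \cite[Theorems 7.31 and 7.33]{CM06}, with only two factors different from \(1\). The bound is uniform in \(k\) because forward iteration contracts stable manifolds. In those references the family is assumed to be proper; a family with \(\cZ\le B\) becomes proper after a number of steps depending only on \(B\).

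For the rest of the paper, \(L=L(t)\) is the least integer such that
\begin{equation}\label{eq:L}
\theta^{L/4}\le t^3.
\end{equation}
Thus \(L\le C\ln(1/t)\) for small \(t\). We call a standard family \(\nu\) \emph{\(t\)-regular} if \(\nu(\cM)=1\) and \(\cZ(\nu)\le t^{-1/2}\). The next two results are proved in Section \ref{sec:inclusion}. The first says that this generous condition is reproduced by the conditioned evolution.

\begin{proposition}\label{prop:invariance}
Let \(t\) be small enough, \(\nu\) be \(t\)-regular and \(L\le n\le3L\). Then \(\nu(\cM_t^n)\ge1/2\), and \(\cL_t^n\nu\) is a \(t\)-regular standard family.
\end{proposition}

The second computes the conditioned evolution after \(3L\) steps, up to an error governed by
\[
\beta_t=\sup_{k\ge1}\mu_0(\cH_t\cap\cF^{-k}\cH_t).
\]

\begin{theorem}\label{thm:block}
Let \(t\) be small enough and \(\nu\) be \(t\)-regular. If \(\|\phi\|_{\Lip}\le1\) and \(\mu_0(\phi)=0\), then
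\[
(\cL_t^{3L}\nu)(\phi)=-\sum_{k=0}^{L-1}\mu_0(\Id_{\cH_t}\,\phi\circ\cF^k)+O\bigl(L^2(t^2+\beta_t)\bigr).
\]
\end{theorem}

\section{Linear response}\label{sec:response}

By \eqref{eq:hole}, the measure on the hole is an average of the measures \(\sigma_r\) on vertical lines. We first show that one iteration turns these into standard families.

\begin{lemma}\label{lem:vertical}
For every \(r\in\partial\cD\), the measure \(\cF_*\sigma_r\) is represented by a standard family with \(\cZ(\cF_*\sigma_r)\le C\).
\end{lemma}

\begin{proof}
Lift the table to the plane, and let \(q(r)\) be the point with coordinate \(r\). A bounded number of other scatterers lie within distance \(\sup\tau\) of \(q(r)\), and two rays from \(q(r)\) are tangent to each of them. These directions divide \((-\pi/2,\pi/2)\) into a bounded number of open intervals. On each interval, all rays first hit the same scatterer, and they hit it transversally. It suffices to treat one interval.

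Let \(V\) be its image under \(\vf\mapsto\cF(r,\vf)\). By \eqref{eq:differential} we can parametrize \(V\) by \(r_1\), and
\[
\frac{d\vf}{dr_1}=-\frac{\cos\vf_1}\tau,\qquad
\frac{d\vf_1}{dr_1}=\kappa_1+\frac{\cos\vf_1}\tau,\qquad
\Bigl|\frac{d\tau}{dr_1}\Bigr|\le1,
\]
the last bound because \(\tau=|q(r_1)-q(r)|\). So \(\vf,\vf_1,\tau,\kappa_1\) are \(\mathcal C^1\) functions of \(r_1\) with uniformly bounded derivatives. Hence \(V\) is an unstable curve of uniformly bounded curvature. The density of \(\cF_*\sigma_r\) with respect to arc length on \(V\) is
\[
\rho=\frac{\cos\vf\,\cos\vf_1}{2\tau\sqrt{1+(d\vf_1/dr_1)^2}},
\qquad\text{so that}\qquad
\rho\le C\cos\vf_1,\quad|\rho'|\le C.
\]

Each \(V_k=V\cap\bH_k\) is connected, because \(\vf_1\) is monotone on \(V\). On \(V_k\) we write \(\rho=\int_0^\infty\Id_{\{\rho>u\}}\,du\). This represents the measure on \(V_k\) as a standard family: its curves are the components \(U\) of the sets \(V_k\cap\{\rho>u\}\), each with constant density and with weight \(|U|\,du\). The contribution to \(\cZ\) is \(\int_0^\infty N_k(u)\,du\), where \(N_k(u)\) is the number of components. There are no components if \(u\ge\sup_{V_k}\rho\), and every component, with at most one exception, has its left endpoint at a point of \(V_k\) where \(\rho=u\). Therefore
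\[
\int_0^\infty N_k(u)\,du\le\sup_{V_k}\rho+\int_0^\infty\#\{x\in V_k:\rho(x)=u\}\,du=\sup_{V_k}\rho+\int_{V_k}|\rho'|\le\frac C{1+k^2}+C|V_k|.
\]
Summing over \(k\) proves the lemma.
\end{proof}

\begin{corollary}\label{cor:vertical}
\emph{(a)} The measure \(\mu_0\) is represented by a standard family with \(\cZ(\mu_0)\le C\).

\emph{(b)} We have \(\beta_t\le Ct^2\).

\emph{(c)} For Lipschitz \(\phi\) and \(k\ge0\), the function \(r\mapsto\sigma_r(\phi\circ\cF^k)\) is continuous, and
\[
|\sigma_r(\phi\circ\cF^k)-\mu_0(\phi)|\le C\|\phi\|_{\Lip}\,\theta^k .
\]
\end{corollary}

\begin{proof}
For (a), write \(\mu_0=\cF_*\mu_0=|\partial\cD|^{-1}\int\cF_*\sigma_r\,dr\) and use Lemma \ref{lem:vertical}.

By the same lemma and \eqref{eq:growth}, \(\cZ(\cF^k_*\sigma_r)\le C\) for all \(k\ge1\). So \eqref{eq:strip} gives \(\sigma_r(\cF^{-k}\cH_t)\le Ct\), and (b) follows from \eqref{eq:hole}.

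The bound in (c) is trivial for \(k=0\). For \(k\ge1\) it is \eqref{eq:equi} applied to \(\cF_*\sigma_r\), with \(g=1\). Finally, fix \(r\). The map \(\cF\) is smooth near \(\sigma_r\)-almost every point, and \(\cF^{k-1}\) is smooth near almost every point of the standard family \(\cF_*\sigma_r\). So \(\phi\circ\cF^k\) is continuous at \((r,\vf)\) for almost every \(\vf\), and continuity in \(r\) follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
The assertion on \(\cR_\phi\) follows from Corollary \ref{cor:vertical}(c). For the estimate, subtract a constant and rescale, so that \(\mu_0(\phi)=0\) and \(\|\phi\|_{\Lip}\le1\).

For small \(t\), the family \(\mu_0\) is \(t\)-regular by Corollary \ref{cor:vertical}(a). Every integer \(m\ge L\) is a sum of integers in \([L,2L]\), so \(\cL_t^m\mu_0\) is \(t\)-regular by repeated use of Proposition \ref{prop:invariance}. For \(n\ge4L\), apply Theorem \ref{thm:block} to \(\nu=\cL_t^{n-3L}\mu_0\). Together with \eqref{eq:hole} and Corollary \ref{cor:vertical}(b), this gives
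\[
(\cL_t^n\mu_0)(\phi)=-\frac t{|J_t|}\int_{J_t}\sum_{k=0}^{L-1}\sigma_r(\phi\circ\cF^k)\,dr+O(L^2t^2).
\]
By Corollary \ref{cor:vertical}(c), extending the sum to all \(k\ge0\) changes the right side by \(O(t\theta^L)=O(t^4)\). Since \(L\le C\ln(1/t)\), the theorem follows.
\end{proof}

\section{Inclusion--exclusion}\label{sec:inclusion}

It remains to prove Proposition \ref{prop:invariance} and Theorem \ref{thm:block}. Given a standard family \(\nu\), we set
\[
X_k=\Id_{\cH_t}\circ\cF^k,\qquad S_n=\prod_{k=0}^n(1-X_k)=\Id_{\cM_t^n},\qquad \nu_n=\cF^n_*(S_n\nu).
\]
Thus \(\nu_n\) is the surviving measure before normalization, and \(\cL_t^n\nu=\nu_n/\nu(S_n)\).

\subsection{Invariance}
\textit{In \(n\) steps, the hole multiplies the number of curves by a factor at most linear in \(n\).}

\begin{lemma}\label{lem:cuts}
For every \(n\ge0\), the measure \(\nu_n\) is represented by a standard family with
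\[
\cZ(\nu_n)\le C(n+1)\,\cZ(\cF^n_*\nu).
\]
\end{lemma}

\begin{proof}
Let \((W,\nu_W)\) be a standard pair of \(\cF^n_*\nu\). To obtain \(\nu_n\), we remove from \(W\) the points \(x\) with \(\cF^{-j}x\in\cH_t\) for some \(0\le j\le n\). Each \(\cF^{-j}\) maps \(W\) homeomorphically onto a single unstable curve, so by Lemma \ref{lem:crossing} each \(j\) removes at most \(C\) subcurves. What is left consists of at most \(C(n+1)\) subcurves \(U\). Each of them carries a standard pair of relative weight \(\nu_W(U)\), and \(\nu_W(U)/|U|\le C/|W|\). Sum over \(U\) and integrate over the family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariance}]
By \eqref{eq:strip} and \eqref{eq:growth}, \(\nu(X_k)\le Ct\,\cZ(\cF^k_*\nu)\le Ct^{1/2}\) for all \(k\ge0\). Hence \(\nu(S_n)\ge1-CLt^{1/2}\ge1/2\) for \(n\le3L\) and small \(t\). For \(n\ge L\) we have \(\theta^n\cZ(\nu)\le1\), so Lemma \ref{lem:cuts} and \eqref{eq:growth} give
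\begin{equation}\label{eq:Zsurvivors}
\cZ(\nu_n)\le CL\qquad\text{for }L\le n\le3L.
\end{equation}
Therefore \(\cZ(\cL_t^n\nu)\le2CL\), which is less than \(t^{-1/2}\) for small \(t\).
\end{proof}

\subsection{Equidistribution with the hole as an observable}
\textit{We extend \eqref{eq:equi} to the indicator of the hole and to families with large \(\cZ\).}

\begin{lemma}\label{lem:equi}
Let each of \(f,g\) be either \(\Id_{\cH_t}\) or a function with \(\|\cdot\|_{\Lip}\le1\). For every standard family \(\nu\) and all \(n,k\ge0\),
\[
\bigl|\nu(f\circ\cF^n\cdot g\circ\cF^{n+k})-\nu(\cM)\,\mu_0(f\cdot g\circ\cF^k)\bigr|\le C\cZ(\nu)\,\theta^{n/4}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume \(\nu(\cM)=1\), and then \(\cZ(\nu)\ge1/C\). Put \(\ve=\theta^{n/4}\). The left side is at most \(2\), so we may also assume \(\ve\cZ(\nu)\le1\). Then \eqref{eq:growth} gives \(\cZ(\cF^j_*\nu)\le C\) for all \(j\ge m:=\lceil n/2\rceil\).

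Wherever \(\Id_{\cH_t}\) occurs, replace it by \(\max\{0,1-\operatorname{dist}(r,J_t)/\ve\}\). This function has Lipschitz constant at most \(1/\ve\), and it differs from \(\Id_{\cH_t}\) only on two vertical strips of width at most \(\ve\). By \eqref{eq:strip}, these strips have measure \(O(\ve)\) for \(\cF^n_*\nu\) and \(\cF^{n+k}_*\nu\), as they do for \(\mu_0\). So the replacement changes both integrals by \(O(\ve)\). After the replacement, \eqref{eq:equi} applied to \(\cF^m_*\nu\) bounds their difference by \(C\theta^{n-m}/\ve\le C\ve\).
\end{proof}

\subsection{The three periods}
\textit{We expand the survival indicator in the visits to the hole after time \(L\).}

\begin{lemma}\label{lem:bonferroni}
At every point,
\[
\biggl|S_{3L}-S_{2L}+S_L\sum_{2L<k\le3L}X_k\biggr|\le\sum_{L<j<k\le3L}X_jX_k .
\]
\end{lemma}

\begin{proof}
If \(S_L=0\), the left side vanishes. Otherwise, let \(a\) and \(b\) be the numbers of visits to the hole at times in \((L,2L]\) and in \((2L,3L]\). The right side equals \(\binom a2+ab+\binom b2\). If \(a=0\), the left side is \(\max\{b-1,0\}\le\binom b2\). If \(a\ge1\), it is \(b\le ab\).
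\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Write \(\Phi=\phi\circ\cF^{3L}\) and \(R=\sum_{k=0}^{L-1}\mu_0(\Id_{\cH_t}\,\phi\circ\cF^k)\). Since \(|\Phi|\le1\), Lemma \ref{lem:bonferroni} gives
\begin{equation}\label{eq:three}
\biggl|\nu(S_{3L}\Phi)-\nu(S_{2L}\Phi)+\sum_{2L<k\le3L}\nu(S_LX_k\Phi)\biggr|\le\sum_{L<j<k\le3L}\nu(X_jX_k).
\end{equation}
We apply Lemma \ref{lem:equi} to the families \(\nu_{2L}\), \(\nu_L\) and \(\nu\). In each case \(n\ge L\), so that \(\theta^{n/4}\le t^3\) by \eqref{eq:L}. The first two families have \(\cZ\le CL\) by \eqref{eq:Zsurvivors}, and the third has \(\cZ\le t^{-1/2}\). Recalling that \(\mu_0(\phi)=0\), we obtain, for the indices occurring in \eqref{eq:three},
\begin{align*}
\nu(S_{2L}\Phi)&=\nu_{2L}(\phi\circ\cF^L)=O(Lt^3),\\
\nu(S_LX_k\Phi)&=\nu_L(\Id_{\cH_t}\circ\cF^{k-L}\cdot\phi\circ\cF^{2L})=\nu(S_L)\,\mu_0(\Id_{\cH_t}\,\phi\circ\cF^{3L-k})+O(Lt^3),\\
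\nu(X_jX_k)&=\mu_0(\cH_t\cap\cF^{-(k-j)}\cH_t)+O(t^{5/2})\le\beta_t+Ct^2 .
\end{align*}
Inserting these in \eqref{eq:three} yields
\begin{equation}\label{eq:numerator}
\nu(S_{3L}\Phi)=-\nu(S_L)\,R+O\bigl(L^2(t^2+\beta_t)\bigr).
\end{equation}

Lemma \ref{lem:equi} also gives \(\nu(X_k)=t+O(t^{5/2})\) for \(k>L\). Hence
\[
0\le\nu(S_L)-\nu(S_{3L})\le\sum_{L<k\le3L}\nu(X_k)\le CLt .
\]
Since \(|R|\le Lt\), we may replace \(\nu(S_L)\) by \(\nu(S_{3L})\) in \eqref{eq:numerator} at a cost of \(O(L^2t^2)\). Dividing by \(\nu(S_{3L})\), which is at least \(1/2\) by Proposition \ref{prop:invariance}, completes the proof.
\end{proof}

\end{document}
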